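# Time-periodic flow of a viscous compressible fluid past a vibrating body

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the small-data time-periodic problem for the barotropic compressible Navier–Stokes equations in a three-dimensional exterior domain. The boundary may deform periodically, the velocity at infinity may be zero or nonzero, and no symmetry is assumed. We prove existence, local uniqueness and asymptotic stability. Up to a field of finite energy, the velocity equals the steady incompressible flow generated by a point force. In a fluid at rest at infinity, this flow is a Landau jet.

## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^3$ be a smooth exterior domain with $\mathbb R^3\setminus\Omega\subset B_R$, and let $\mathbb T=\mathbb R/T\mathbb Z$. The fluid occupies $\Omega_t=\Phi_t(\Omega)$, where $\Phi_t(x)=x+\psi(t,x)$ and $\psi\in C^4(\mathbb T\times\mathbb R^3;\mathbb R^3)$ vanishes for $|x|\ge R$. We consider

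$$
\begin{cases}
\partial_t\varrho+\operatorname{div}(\varrho V)=0&\text{in }\Omega_t,\\
\varrho(\partial_tV+V\cdot\nabla V)-LV+\nabla p(\varrho)=\varrho g&\text{in }\Omega_t,\\
V\circ\Phi_t=\partial_t\psi&\text{on }\partial\Omega,\\
(\varrho,V)\to(1,U)&\text{as }|x|\to\infty .
\end{cases}\tag{1}
$$

Here $U\in\mathbb R^3$ is constant and
$$LV=\operatorname{div}\mathbb S(V),\qquad \mathbb S(V)=\mu(\nabla V+\nabla V^\top)+\lambda(\operatorname{div}V)I,$$
with $\mu>0$ and $\nu:=2\mu+\lambda>0$. The pressure is smooth, and units are chosen so that $p'(1)=1$. The size of the data is
$$
\varepsilon=|U|+\|\psi\|_{C^4}+\|g\|_{H^1(\mathbb T\times\mathbb R^3)}+\|g\|_{L^2(\mathbb T;L^1(\mathbb R^3))}.
$$
This setting includes small rigid oscillations of the body and pulsations that change its volume.

### 1.2 Previous results

For compressible fluids in bounded domains, Valli [18] constructed stable periodic strong solutions. Periodic weak solutions were obtained in [1, 4]. In $\mathbb R^n$ the problem was solved by Ma, Ukai and Yang [11] for $n\ge5$, by Kagei and Tsuda [8] for $n\ge3$ under a symmetry condition, and by Tsuda [17] for $n\ge 3$ without it. Deguchi [2] recently treated heat-conducting fluids in $\mathbb R^3$, with decay rates. In exterior domains, Matsumura and Nishida [12] proved stability of the rest state, and Novotný and Padula [13] constructed steady flows.

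For incompressible fluids the periodic exterior problem is well developed; see Yamazaki [19] and Galdi and Sohr [7]. Oscillating boundaries are treated by Eiter and Shibata [3] and in the recent preprint [20]. Landau asymptotics are due to Korolev and Šverák [10] for steady flows and to Kang, Miura and Tsai [9] for periodic flows. The link between finite energy and vanishing net force goes back to Finn [5].

To my knowledge, existence of time-periodic compressible flows in an exterior domain was open, even for $\psi=0$ and $U=0$. Theorems 1–3 settle this problem for small data.

### 1.3 Results

Let $A=D\Phi_t$ and $J=\det A$. Put $b=\frac12\operatorname{curl}(\chi_0\,U\times x)$, where the cutoff $\chi_0$ is $0$ near $\mathbb R^3\setminus\Omega$ and $1$ for $|x|\ge R$. Then $\operatorname{div}b=0$, and $b=U$ for $|x|\geq R$. Define $z=(\sigma,u)$ on the fixed domain $\Omega$ by
$$
1+\sigma=J\,\varrho\circ\Phi_t,\qquad b+u=A^{-1}(V\circ\Phi_t-\psi_t).\tag{2}
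$$
Thus $u=0$ on $\partial\Omega$, and $z=(\varrho-1,V-U)$ for $|x|\ge R$.

We write $\|\cdot\|$, $\|\cdot\|_k$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm, the $H^k$ norm and the $L^2$ pairing. Let $\mathcal D=\{\varphi\in L^6(\Omega):\nabla\varphi\in L^2\}$, normed by $\|\nabla\varphi\|$. Let $\mathcal D_0$ be its subspace with zero trace, and $\|\cdot\|_*$ the norm of $\mathcal D_0'$. For an interval $I$ of length $T$, or for $I=\mathbb T$, set
$$
\begin{aligned}
\|z\|_{X_k(I)}&=\|\nabla z\|_{L^\infty H^{k-1}}+\|\nabla u\|_{L^2H^k}+\|z_t\|_{L^2H^{k-1}}\qquad(k=1,2),\\
\|z\|_{Y(I)}&=\|z\|_{X_2(I)}+\|\sigma\|_{L^\infty L^2}+\|u\|_{L^\infty L^{3,\infty}} .
\end{aligned}
$$
Let $X(I)$ consist of all $z\in L^\infty(I;\mathcal D\times\mathcal D_0)$ with finite $X_2$ norm. All solutions below lie in this class. Finally, put $I_n=[nT,(n+1)T]$ and $\mathcal H=H^2\times(H^2\cap H^1_0)$.

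There are positive constants $\varepsilon_0,\delta_0,C$, depending only on $\Omega,R,T,\mu,\lambda,p$, for which the following hold.

**Theorem 1 (existence and uniqueness).** *If $\varepsilon\le\varepsilon_0$, then (1) has a $T$-periodic solution $z_p$ with $\|z_p\|_{Y(\mathbb T)}\le C\varepsilon$. It is the only $T$-periodic solution with $\|z\|_{Y(\mathbb T)}\le\delta_0$.*

**Theorem 2 (stability).** *Let $z_0-z_p(0)\in\mathcal H$ have norm $\eta$, with $\varepsilon+\eta\le\varepsilon_0$. Then (1) has a unique global solution with $z(0)=z_0$ and $\sup_n\|z\|_{Y(I_n)}\le\delta_0$. It satisfies*
$$
\sup_{t\ge0}\|z-z_p\|_1^2+\sum_{n\ge0}\|z-z_p\|_{X_1(I_n)}^2\le C\eta^2,
$$
*and $\|z(t)-z_p(t)\|_{L^q}\to0$ as $t\to\infty$ for $2<q\le\infty$.*

For the periodic solution, let
$$
\beta=\frac1T\int_0^T\Big(\int_{\Omega_t}\varrho g\,dx+\int_{\partial\Omega_t}\big(\mathbb S(V)-p(\varrho)I\big)n\,dS\Big)dt ,
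$$
where $n$ points out of the fluid. This is the mean total force acting on the fluid.

**Theorem 3 (far field).** *Let $\varepsilon\le\varepsilon_0$ and $|x|g\in L^1(\mathbb T\times\mathbb R^3)$. Let $W_\beta$ be the unique small solution in $L^{3,\infty}(\mathbb R^3)$ of*
$$
U\cdot\nabla W-\mu\Delta W+\operatorname{div}(W\otimes W)+\nabla\pi=\beta\,\delta_{x=0},\qquad\operatorname{div}W=0 .
$$
*Then $V(t)-U-W_\beta\in L^2(\Omega_t)$ for every $t$. Moreover, $V(t)-U\in L^2(\Omega_t)$ if and only if $\beta=0$. For $U=0$, $W_\beta$ is the Landau solution with force $\beta$.*

### 1.4 Method

We adapt the scheme that Tang and Tsuda [16] use for the damped Euler equations in $\mathbb R^d$, which builds on [8, 17]. They keep the transport term, with frozen velocity, inside the linear operator whose time-$T$ map is inverted, so that no derivative is lost. They estimate a slowly decaying part of the solution by potential theory, and the rest by energy estimates and a Poincaré inequality.

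Their splitting uses spatial frequencies, which are unavailable near a boundary. We use the time mean and the oscillation instead, as in the incompressible theory (see [3]). Frozen transport does not commute with averaging, so we first estimate the whole solution in homogeneous norms and split it only afterwards. The time-$T$ map is then merely power bounded, and we obtain the periodic solution by a limiting argument. The boundary estimates follow the method of [12], at the regularity level of [18].

## 2. Standard tools

We write $a\lesssim b$ for $a\le Cb$. We fix a smooth $\chi$ that vanishes near $\overline{B_R}$ and equals $1$ outside $B_{2R}$. On $\mathbb R^3$, let $\mathbb Q=\nabla\Delta^{-1}\operatorname{div}$ and $\mathbb P=I-\mathbb Q$. Fields on $\Omega$ are extended by zero before these operators are applied. Our convention is $\operatorname{div}(u\otimes v)=\partial_j(v_ju)$.

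**Sobolev and Hardy inequalities.** For $\varphi\in\mathcal D$,
$$
\|\varphi\|_{L^6}\lesssim\|\nabla\varphi\|,\qquad
\|\varphi\|_{L^\infty}+\|\nabla\varphi\|_{L^3\cap L^6}\lesssim\|\nabla\varphi\|_1,\qquad
\|a\varphi\|\lesssim\|a\|_{L^{3,\infty}}\|\nabla\varphi\|.\tag{3}
$$
The last inequality follows from $\mathcal D\subset L^{6,2}$ and Hölder's inequality in Lorentz spaces [14]. By duality, $\|af\|_*\lesssim\|a\|_{L^{3,\infty}}\|f\|$ and $\|f\|_*\lesssim\|f\|_{L^{6/5}}$. The same inequalities hold on $\mathbb R^3$.

**Stokes estimate** ([12]; [6, Chapters IV–V]). Let $j\in\{0,1\}$, $y\in\mathcal D_0$, $\nabla y\in H^{j+1}$ and $\nabla\pi\in H^j$. Then
$$
\|\nabla^2y\|_j+\|\nabla\pi\|_j\lesssim\|-Ly+\nabla\pi\|_j+\|\operatorname{div}y\|_{j+1}+\|\nabla y\|.\tag{4}
$$

**Oseen potentials.** Let $\mathsf E$ be the fundamental tensor of the Oseen operator, or the Stokes tensor if $U=0$. Its symbol is $\mathbb P(\xi)/(\mu|\xi|^2+iU\cdot\xi)$. The bounds in [6, §§IV.2, VII.3] give $\mathsf E\in L^{3,\infty}$ and $\nabla\mathsf E\in L^{3/2,\infty}$. By scaling and rotation, these norms are bounded independently of $U$.

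On $\Omega$ or $\mathbb R^3$, define
$$
|\varphi|_{\mathcal P}=\inf\{\|\varphi_0\|_{L^1}+\|F\|_{L^{3/2,\infty}}:\varphi=\varphi_0+\operatorname{div}F\}.
$$
On $\mathbb R^3$, put $\mathcal O\varphi=\mathsf E*\varphi_0+\nabla\mathsf E*F$. O'Neil's convolution inequality [14] gives
$$
\|\mathcal O\varphi\|_{L^{3,\infty}}\lesssim|\varphi|_{\mathcal P}.\tag{5}
$$
The field $\mathcal O\varphi$ is the only solenoidal $W\in L^2+L^6$ for which $(U\cdot\nabla-\mu\Delta)W-\varphi$ is a gradient. Indeed, the difference of two such fields has Fourier transform supported at the origin. This uniqueness and Plancherel's theorem give
$$
\|\mathcal O\operatorname{div}F\|\lesssim\|F\|_{\dot H^{-1}}.\tag{6}
$$

## 3. Linear estimates over one period

We study
$$
\sigma_t+\operatorname{div}(\sigma w)+\operatorname{div}u=h,\qquad
u_t+U\cdot\nabla u-Lu+\nabla\sigma=f,\qquad u|_{\partial\Omega}=0.\tag{7}
$$
Throughout Sections 3 and 4, $w=b+u'$, where $z'=(\sigma',u')\in X(I)$ is given and $|U|+\|z'\|_{Y(I)}\le\delta$ with $\delta$ small. Hence $w=0$ on $\partial\Omega$ and $\sup_t(\|w\|_{L^\infty}+\|\nabla w\|_1)\lesssim\delta$. The function $\omega(t)=\|w\|_{L^\infty}+\|\nabla w\|_2$ satisfies $\|\omega\|_{L^2(I)}\lesssim\delta$. Set
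$$
\|f\|_{F_1}=\|f\|_{L^2L^2}+\|f\|_{L^2\mathcal D_0'},\qquad
\|f\|_{F_2}=\|f\|_{L^2H^1}+\|f_t\|_{L^2H^{-1}}+\|f\|_{L^\infty L^2}.
$$
The quadratic form of $-L$ on $\mathcal D_0$ is $\mathfrak a(u)=\mu\|\operatorname{curl}u\|^2+\nu\|\operatorname{div}u\|^2\simeq\|\nabla u\|^2$.

**Lemma 4.** *Let $k\in\{1,2\}$, and let $z\in X(I)$ solve (7) with $f\in L^2H^{k-1}$ and $h\in L^2H^k$. Put*
$$
\begin{aligned}
M&=\|\nabla u\|_k+\|\nabla\sigma\|_{k-1},\\
r&=\|u_t\|_{k-1}+\|f\|_{k-1}+\|h\|_k+\|\nabla u\|_{k-1}+\omega\|\nabla\sigma\|_{k-1}.
\end{aligned}
$$
*There is a quadratic form $\mathcal E_k(\sigma)\simeq\|\nabla\sigma\|_{k-1}^2$, independent of $w$, such that*
$$
\tfrac d{dt}\mathcal E_k+cM^2\le Cr^2,\qquad \big|\tfrac d{dt}\mathcal E_k\big|\le C(M^2+r^2).
$$

*Proof.* Extend the unit normal of $\partial\Omega$ to a smooth compactly supported field $n$. Put $\partial_n=n\cdot\nabla$ and $Z_i=\partial_i-n_i\partial_n$. The $Z_i$ are tangent to $\partial\Omega$. Commutators of the fields $\partial_i,Z_i,\partial_n$ are smooth compactly supported vector fields. We write $Z^m$ for a product of $m$ of the $Z_i$, and sum over all such products in squared norms.

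Let $d=\operatorname{div}u$ and $f'=-Lu+\nabla\sigma$. By (7), $\|f'\|_{k-1}\lesssim r$. For $k=2$ this also gives $\|\nabla\sigma\|\lesssim r$. Define
$$
\ell_j=\|\nabla^{j+1}Z^{k-j}u\|^2\qquad(0\le j\le k).
$$
Then $M^2\lesssim\ell_k+r^2$.

*Transport.* Let $\Gamma$ be a product of $k$ of the above fields. By Leibniz' rule and (3),
$$\|[\Gamma,w\cdot\nabla]\sigma\|+\|\Gamma(\sigma\operatorname{div}w)\|\lesssim\omega\|\nabla\sigma\|_{k-1}.$$
So $(\partial_t+w\cdot\nabla)\Gamma\sigma+\Gamma d$ has $L^2$ norm $O(r)$, and
$$
\tfrac12\tfrac d{dt}\|\Gamma\sigma\|^2+\langle\Gamma d,\Gamma\sigma\rangle=O(Mr).\tag{8}
$$
To justify (8), note that $w\in L^2W^{1,\infty}$ vanishes on $\partial\Omega$. The transport equation for $\Gamma\sigma$ therefore persists after extension by zero to $\mathbb R^3$, where Friedrichs' commutator lemma applies.

*Tangential derivatives.* We have $Z^ku\in H^1_0$, with $\|Z^ku\|_1\lesssim M$ and $\|Z^ku\|\lesssim r$. Moreover,
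$$
\|Z^kf'\|_{H^{-1}}+\|[Z^k,L]u\|_{H^{-1}}+\|[Z^k,\operatorname{div}]u\|\lesssim r,\qquad\|[Z^k,\nabla]\sigma\|\lesssim M .
$$
Apply $Z^k$ to $-Lu+\nabla\sigma=f'$ and test with $Z^ku$. This gives $\mathfrak a(Z^ku)-\langle Z^kd,Z^k\sigma\rangle=O(Mr)$. Adding (8), we get, with $e_0=\|Z^k\sigma\|^2$,
$$
\tfrac d{dt}e_0+c\ell_0\le CMr.\tag{9}
$$

*Normal derivatives.* Since $-L=-\nu\nabla\operatorname{div}+\mu\operatorname{curl}\operatorname{curl}$ and $n\times\nabla=n\times Z$, we have throughout $\Omega$
$$
\partial_n\sigma-\nu\partial_nd=n\cdot f'-\mu(n\times Z)\cdot\operatorname{curl}u .
$$
Let $0\le j<k$, $m=k-1-j$, and $\Gamma=\partial^\gamma Z^m\partial_n$ with $|\gamma|=j$. The identity gives $\|\Gamma\sigma-\nu\Gamma d\|^2\lesssim\ell_j+r^2$. Let $e_{j+1}=\sum\|\Gamma\sigma\|^2$, summed over these $\Gamma$. Then (8) yields
$$
\tfrac d{dt}e_{j+1}+c\sum\|\Gamma d\|^2\lesssim\ell_j+r^2+Mr .
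$$
Now apply (4) to $(Z^mu,Z^m\sigma)$. Its first and last terms on the right are $O(r)$. Since $\partial_i=Z_i+n_i\partial_n$, the remaining term satisfies
$$\|\operatorname{div}Z^mu\|_{j+1}^2\lesssim\ell_j+\sum\|\Gamma d\|^2+r^2.$$
The same bound therefore holds for $\ell_{j+1}$, and
$$
\tfrac d{dt}e_{j+1}+c\ell_{j+1}\lesssim\ell_j+r^2+Mr.\tag{10}
$$

For a small fixed $\vartheta>0$, (9), (10) and Young's inequality give $\frac d{dt}\sum_{j=0}^k\vartheta^je_j+cM^2\lesssim r^2$. By (8), used at orders $1,\dots,k$, the time derivatives of all $e_j$ and of $\|\nabla\sigma\|_{k-1}^2$ are $O(M^2+r^2)$. Take $\mathcal E_k$ to be $\sum\vartheta^je_j$ plus a small multiple of $\|\nabla\sigma\|_{k-1}^2$. ∎

For a periodic function $z$, let $\bar z$ be its time mean and $\tilde z=z-\bar z$. The Poincaré inequality in time reads
$$
\|\tilde z\|_{L^\infty L^2}\lesssim\|z_t\|_{L^2L^2}.\tag{11}
$$

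**Proposition 5.** *Let $z\in X(I)$ solve (7) on $I=[t_0,t_1]$, where $t_1=t_0+T$. In (a) and (b), assume $f\in F_1$ and $h=\operatorname{div}H$ with $H\in L^2(H^2\cap H_0^1)$.*

*(a) There is a fixed quadratic form $\mathcal L_1\simeq\|z\|_1^2$ such that, if $z\in L^\infty L^2$,*
$$
\mathcal L_1(t_1)+c\|z\|_{X_1}^2\le\mathcal L_1(t_0)+C\big(\|f\|_{F_1}^2+\|H\|_{L^2H^2}^2\big).
$$

*(b) If $z$ is periodic and $\sigma\in L^\infty L^2$, then $\|z\|_{X_1}\lesssim\|f\|_{F_1}+\|H\|_{L^2H^2}$. Here $u$ need not be in $L^2$.*

*(c) Let $h=0$ and $f\in F_2$. For fixed $K>0$ and $c\in(0,1)$, the functional $\mathcal L_2=\mathcal E_2+K\|u_t\|^2$ satisfies*
$$
\mathcal L_2(t_1)+c\|z\|_{X_2}^2\le(1-c)\mathcal L_2(t_0)+C\big(\|z\|_{X_1}^2+\|f\|_{F_2}^2\big).
$$
*Also, $\mathcal L_2(t)\lesssim\|\nabla z(t)\|_1^2+\|f\|_{F_2}^2$ for every $t\in I$.*

*Proof.* The continuity equation gives
$$
\|\sigma_t\|_{k-1}\lesssim\|\nabla u\|_{k-1}+\delta\|\nabla\sigma\|_{k-1}+\|h\|_{k-1}.\tag{12}
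$$
Bound $\sup_I\mathcal E_k$ by its mean plus $\int_I|\frac d{dt}\mathcal E_k|$, use Lemma 4, and absorb the term $C\delta^2\sup_I\mathcal E_k$. Apply the embedding $L^2H^{k+1}\cap H^1H^{k-1}\subset C(I;H^k)$ to $u$ minus its mean over $I$. Together with (12), this gives
$$
\|z\|_{X_k}^2\lesssim\int_I\big(M^2+\|u_t\|_{k-1}^2+\|f\|_{k-1}^2+\|h\|_k^2\big).\tag{13}
$$

(a) Put $B=\frac12\mathfrak a(u)-\langle\sigma,\operatorname{div}u\rangle$. Testing the momentum equation with $u_t\in H_0^1$ gives
$$
\tfrac d{dt}B+\|u_t\|^2=\langle f-U\cdot\nabla u,u_t\rangle-\langle\sigma_t,\operatorname{div}u\rangle .
$$
Add a large multiple $K_1$ of this identity to Lemma 4 with $k=1$. Integrate, use (12) and (13), and absorb the terms containing $\delta$. We obtain
$$
[\mathcal E_1+K_1B]_{t_0}^{t_1}+c\|z\|_{X_1}^2\le C\int_I\big(\|\nabla u\|^2+\|f\|^2+\|H\|_2^2\big).\tag{14}
$$
Since $\langle\sigma b,\nabla\sigma\rangle=0$, the basic energy identity is
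$$
\tfrac12\big[\|z\|^2\big]_{t_0}^{t_1}+\int_I\mathfrak a(u)=\int_I\big(\langle f,u\rangle+\langle\sigma u'-H,\nabla\sigma\rangle\big).\tag{15}
$$
By (3), its right side is at most $C(\|f\|_{F_1}+\|H\|_{L^2L^2})\|z\|_{X_1}+C\delta\|z\|_{X_1}^2$. So (a) holds with $\mathcal L_1=\mathcal E_1+K_1B+K_2\|z\|^2$, for $K_2$ large and then $\delta$ small.

(b) The proof of (14) did not use $u\in L^2$, and its bracket now vanishes. It remains to prove (15) without its bracket. Test the continuity equation with $\sigma$, the oscillatory part of the momentum equation with $\tilde u\in L^2H_0^1$, and its mean with $\bar u\in\mathcal D_0$. The averaged equation shows that $U\cdot\nabla\bar u\in\mathcal D_0'$. We only need to check that $\langle U\cdot\nabla\bar u,\bar u\rangle=0$ in this duality.

Let $y=\chi\bar u$. Then $y\in\dot H^1(\mathbb R^3)$ and $U\cdot\nabla y\in\dot H^{-1}(\mathbb R^3)$. Define $y_j$ by $\hat y_j=1_{|\xi|<1/j}\,\hat y$. Then $\chi y_j\to0$ in $\mathcal D_0$ and $U\cdot\nabla(\chi y_j)\to0$ in $\mathcal D_0'$. The field
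$$u_j=\bar u-\chi y_j=(1-\chi^2)\bar u+\chi(y-y_j)$$
lies in $H_0^1$, so $\langle U\cdot\nabla u_j,u_j\rangle=0$. Let $j\to\infty$.

(c) Differentiating the momentum equation in time shows that $u_{tt}\in L^2H^{-1}$. Hence $u_t\in C(I;L^2)$ and
$$
\tfrac d{dt}\|u_t\|^2+c\|u_t\|_1^2\lesssim\|z_t\|^2+\|f_t\|_{H^{-1}}^2 .
$$
Add a large multiple $K$ of this to Lemma 4 with $k=2$, integrate, and use (13):
$$
[\mathcal L_2]_{t_0}^{t_1}+c'\|z\|_{X_2}^2\le C\big(\|z\|_{X_1}^2+\|f\|_{F_2}^2\big).
$$
The pointwise bound on $\mathcal L_2$ follows from the momentum equation, whose terms are all weakly continuous in $L^2$. Half of $c'\|z\|_{X_2}^2$ therefore dominates $c\mathcal L_2(t_0)-C\|f\|_{F_2}^2$. This proves (c). ∎

## 4. The periodic linear problem

In this section $z'$ is periodic. For periodic $z$ define
$$
[z]=\|\bar\sigma\|+\|\bar u\|_{L^{3,\infty}}+\|\mathbb Q\bar u\|_{L^2(\mathbb R^3)},\qquad \|z\|_{\mathbb X_k}=\|z\|_{X_k(\mathbb T)}+[z].
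$$
By (11) and $L^2\cap L^6\subset L^3$, we have $\|z\|_{Y(\mathbb T)}\lesssim\|z\|_{\mathbb X_2}$.

**Lemma 6 (the mean).** *Let $z\in X(\mathbb T)$ solve (7) with $h=\operatorname{div}H$, where $H\in L^2H_0^1$. Then*
$$
[z]\lesssim m:=\|z\|_{X_1}+\|f\|_{F_1}+\|H\|_{L^2L^2}+|\bar f|_{\mathcal P}.
$$
*Finiteness of $[z]$ is not assumed.*

*Proof.* Put $s=\chi\bar\sigma$ and $y=\chi\bar u$. The field $\bar u+\bar\sigma b+\overline{\sigma u'}-\bar H\in L^6$ is solenoidal and has zero trace, so $\mathbb Q$ annihilates it. By (3), it differs from $y+sU$ by a field of $L^2$ norm $O(m)$. Thus
$$
\|\mathbb Q(y+sU)\|\lesssim m.\tag{16}
$$
The averaged momentum equation gives, in $\mathbb R^3$,
$$
U\cdot\nabla y-Ly+\nabla s=\varphi,\tag{17}
$$
where $\varphi-\chi\bar f$ is supported in $\overline{B_{2R}}$ and has $L^2$ norm $O(m)$. Hence $\|\varphi\|_{\dot H^{-1}}+|\varphi|_{\mathcal P}\lesssim m$.

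The divergence of (17) is $\Delta(s-\nu\operatorname{div}y+U\cdot\mathbb Qy)=\operatorname{div}\varphi$. A harmonic function in $L^2+L^6$ vanishes, so
$$
s-U\cdot\mathbb Q(sU)=\nu\operatorname{div}y-U\cdot\mathbb Q(y+sU)+\Delta^{-1}\operatorname{div}\varphi .
$$
The left side lies in $L^6$, and the right side has $L^2$ norm $O(m)$. The operator $s\mapsto U\cdot\mathbb Q(sU)$ has norm $O(|U|^2)$ on both $L^2$ and $L^6$. A Neumann series therefore gives $\|s\|\lesssim m$. With (16), we get $\|\bar\sigma\|+\|\mathbb Qy\|+\|\mathbb Q\bar u\|\lesssim m$.

Finally, (17) gives $\mathbb Py=\mathcal O\varphi$. In the decomposition $\bar u=(1-\chi)\bar u+\mathbb Qy+\mathbb Py$, the first two terms are $O(m)$ in $L^2\cap L^6$. The third is $O(m)$ in $L^{3,\infty}$ by (5). ∎

**Lemma 7.** *For $f\in F_2$, $h\in L^2H^2$ and initial data in $\mathcal H$, system (7) has a unique solution in $X(I)\cap L^\infty L^2$. Periodicity of $z'$ is not needed.*

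*Proof.* Work on $[t_0,t_0+\tau]$. Given $u\in L^2H^3\cap H^1H^1_0$ with the prescribed initial value, solve the transport equation for $\sigma\in C H^2$. The flow of $w$ preserves $\Omega$, so no boundary condition is needed. Then solve the parabolic Dirichlet problem with right side $\varphi=f-\nabla\sigma$ for a new $u$ in the same class. Both steps are classical (see [18]). The second follows from Lions' theorem applied to the equation for $u_t$, together with elliptic regularity.

For differences, the initial values of $\sigma,u,\varphi$ vanish. The two steps satisfy, uniformly for $\tau\le T$,
$$
\begin{aligned}
\|\sigma\|_{L^\infty H^2}+\|\sigma_t\|_{L^2L^2}&\lesssim\tau^{1/2}\|u\|_{L^2H^3\cap H^1H^1},\\
\|u_{\rm new}\|_{L^2H^3\cap H^1H^1}&\lesssim\|\varphi\|_{L^2H^1}+\|\varphi_t\|_{L^2H^{-1}} .
\end{aligned}
$$
The map is thus a contraction for a small $\tau$ independent of the data. Finitely many steps cover $I$. Uniqueness follows from Proposition 5(a). ∎

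**Proposition 8.** *Let $h=0$, and let $f\in F_1\cap F_2$ on $\mathbb T$ with $|\bar f|_{\mathcal P}<\infty$. Then (7) has a unique periodic solution with finite $\mathbb X_2$ norm, and*
$$
\|z\|_{\mathbb X_2}\lesssim\|f\|_{F_1}+\|f\|_{F_2}+|\bar f|_{\mathcal P}.
$$

*Proof.* Let $\mathcal M:\mathcal H\to\mathcal H$ be the time-$T$ map of (7) with $f=h=0$. For this problem, Proposition 5(a) bounds $\|z(nT)\|_1$ and $\|z\|_{X_1(I_n)}$ by $C\|z(0)\|_1$. Part (c) then bounds $\|z\|_{X_2(I_n)}$ by $C\|z(0)\|_2$. So $\sup_n\|\mathcal M^n\|<\infty$, and $e^{\alpha T}-\mathcal M$ is invertible for every $\alpha\in(0,1)$.

Consequently, (7) with force $e^{\alpha t}f$ has a solution $z^\alpha\in X(I_0)\cap L^\infty L^2$ with
$$z^\alpha(T)=e^{\alpha T}z^\alpha(0).$$
By the momentum equation, also $u_t^\alpha(T)=e^{\alpha T}u_t^\alpha(0)$. Hence $\mathcal L_k(T)\ge\mathcal L_k(0)$ for $k=1,2$. Parts (a) and (c) of Proposition 5 now give
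$$\|z^\alpha\|_{X_2}\lesssim\|f\|_{F_1}+\|f\|_{F_2}$$
uniformly in $\alpha$.

Let $z$ be a weak-$*$ limit along a sequence $\alpha\to0$. It solves (7) and satisfies the same bound. It is periodic because $\int_0^Tz_t^\alpha\,dt=O(\alpha)$ in $L^6$. Lemma 6 bounds $[z]$, and Proposition 5(b) gives uniqueness. ∎

## 5. The nonlinear terms

Put $v=b+u$, $\rho=1+\sigma$ and $\mathfrak h(s)=\int_1^sp'(r)r^{-1}dr$. Under (2), the continuity equation becomes $\rho_t+\operatorname{div}(\rho v)=0$, and the material derivative becomes $\partial_t+v\cdot\nabla$. The momentum equation becomes
$$
(\partial_t+v\cdot\nabla)(Av+\psi_t)-J\rho^{-1}L_\Phi(Av+\psi_t)+A^{-\top}\nabla\mathfrak h(\rho/J)=g\circ\Phi_t ,
$$
where $L_\Phi$ is $L$ with $\nabla$ replaced by $A^{-\top}\nabla$. Multiply this equation by $A^{-1}$. Then (1) is equivalent to (7) with $w=b+u$, $h=0$ and
$$
f=\mathcal N(z):=G-u\cdot\nabla u-\kappa(\sigma)Lu-\nabla q(\sigma)+\mathcal R(z).
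$$
Here $G=A^{-1}g\circ\Phi_t$, $\kappa(\sigma)=\sigma/(1+\sigma)$, $q(\sigma)=\mathfrak h(1+\sigma)-\sigma=O(\sigma^2)$, and
$$
\mathcal R(z)=a_0(t,x,z)+a_1(t,x,z)\nabla z+a_2(t,x,z)\nabla^2u .
$$
The coefficients $a_i$ are periodic in $t$, vanish for $|x|\ge R$, and have $C^1$ norm $O(\varepsilon)$ on $|z|\le\frac12$. Indeed, they contain at most three derivatives of $\psi$, and they vanish when $\psi=0$ and $U=0$.

**Lemma 9.** *Let $\varepsilon$ and $\delta$ be small. Let $z,z_1,z_2\in X(I)$ have $Y$ norm at most $\delta$, and put $\zeta=(\theta,y)=z_1-z_2$. Then*
$$
\|\mathcal N(z)\|_{F_1}+\|\mathcal N(z)\|_{F_2}\lesssim\varepsilon+\delta^2,\tag{18}
$$
$$
\|\mathcal N(z_1)-\mathcal N(z_2)\|_{F_1}+\|\sigma y\|_{L^2H^2}\lesssim(\varepsilon+\delta)\|\zeta\|_{X_1}.\tag{19}
$$
*If these functions are periodic and also $[z],[z_1],[z_2]\le\delta$, then*
$$
|\overline{\mathcal N(z)}|_{\mathcal P}\lesssim\varepsilon+\delta^2,\qquad|\overline{\mathcal N(z_1)-\mathcal N(z_2)}|_{\mathcal P}\lesssim(\varepsilon+\delta)\|\zeta\|_{\mathbb X_1}.\tag{20}
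$$

*Proof. The $F_2$ bound.* The terms $G$ and $a_0$ are $O(\varepsilon)$ in $H^1(I\times\Omega)$, hence in $F_2$. Every other term has the form $a(t,x,z)Dz$ with $Dz\in\{\nabla z,\nabla^2u\}$. We have $\|Dz\|_{F_2}\lesssim\delta$ and, with total derivatives,
$$
\|a\|_{L^\infty L^\infty}+\|\nabla a\|_{L^\infty L^3}+\|\partial_ta\|_{L^2L^3}\lesssim\varepsilon+\delta .
$$
So multiplication by $a$ has norm $O(\varepsilon+\delta)$ on $L^2$, $H^1$ and $H^{-1}$. Also $\|(\partial_ta)Dz\|_{H^{-1}}\lesssim\|\partial_ta\|_{L^3}\|Dz\|$. The $F_2$ bound follows.

*Differences in $L^2$.* We have
$$
\|a(z_1)Dz_1-a(z_2)Dz_2\|\lesssim(\varepsilon+\delta)\|D\zeta\|+\|\zeta\|_{L^6}\|Dz_2\|_{L^3}
$$
and $\|a_0(z_1)-a_0(z_2)\|\lesssim\varepsilon\|\nabla\zeta\|$. Both are $O((\varepsilon+\delta)\|\zeta\|_{X_1})$ in $L^2(I)$. Since $\mathcal R$ has bounded support, this also bounds its differences in $L^2\mathcal D_0'$ and $L^2L^1$.

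*Differences in $\mathcal D_0'$.* By (3) and its dual form,
$$
\|u_1\cdot\nabla y\|_*+\|\kappa(\sigma_1)Ly\|_*+\|q(\sigma_1)-q(\sigma_2)\|\lesssim\delta(\|\nabla y\|_1+\|\nabla\theta\|).
$$
The identity $y\cdot\nabla u_2=\operatorname{div}(u_2\otimes y)-u_2\operatorname{div}y$ gives $\|y\cdot\nabla u_2\|_*\lesssim\delta\|\nabla y\|$. The function $\kappa_{12}=\kappa(\sigma_1)-\kappa(\sigma_2)$ satisfies $\|\nabla\kappa_{12}\|\lesssim\|\nabla\theta\|$. For a test field $\varphi$, integration by parts gives
$$
|\langle\kappa_{12}Lu_2,\varphi\rangle|\lesssim\|\nabla u_2\|_{L^3}\|\nabla(\kappa_{12}\varphi)\|_{L^{3/2}}\lesssim\delta\|\nabla\theta\|\|\nabla\varphi\|.
$$
Finally, $\|\sigma y\|_2\lesssim\|\sigma\|_2\|\nabla y\|_1$ by (3). This proves (19). Taking $z_2=0$ and using $\|\mathcal N(0)\|_{L^2(L^1\cap L^2)}\lesssim\varepsilon$ completes (18).

*The mean.* By (11), $\|\theta\|_{L^2L^2}\lesssim\|\zeta\|_{\mathbb X_1}$. So the differences of $\kappa(\sigma)Lu$ and $q'(\sigma)\nabla\sigma$ are $O(\delta\|\zeta\|_{\mathbb X_1})$ in $L^1(\mathbb T\times\Omega)$. For the convective term, use the bilinear identity
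$$
\overline{u_1\cdot\nabla u_2}=\overline{\tilde u_1\cdot\nabla\tilde u_2}+\mathbb Q\bar u_1\cdot\nabla\bar u_2+\operatorname{div}(\bar u_2\otimes\mathbb P\bar u_1).
$$
The first two terms are products of $L^2$ functions. The tensor is a product of $L^{3,\infty}$ functions. Thus $|\overline{u_1\cdot\nabla u_2}|_{\mathcal P}\lesssim\|z_1\|_{\mathbb X_1}\|z_2\|_{\mathbb X_1}$, and (20) follows. ∎

## 6. Existence and stability

**Proof of Theorem 1.** Let $\mathcal B=\{z\in X(\mathbb T):\|z\|_{\mathbb X_2}\le C_0\varepsilon\}$. By weak lower semicontinuity, $\mathcal B$ is complete in the $\mathbb X_1$ metric. For $z'\in\mathcal B$, let $z$ be given by Proposition 8 with $w=b+u'$ and $f=\mathcal N(z')$. By (18) and (20),
$$\|z\|_{\mathbb X_2}\le C(\varepsilon+C_0^2\varepsilon^2).$$
So $z\in\mathcal B$ if $C_0=2C$ and $\varepsilon$ is small.

The difference $z_1-z_2$ of two images solves (7) with $h=\operatorname{div}H$ and
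$$
w=b+u_1',\qquad H=-\sigma_2(u_1'-u_2'),\qquad f=\mathcal N(z_1')-\mathcal N(z_2').\tag{21}
$$
If $\delta$ bounds the $\mathbb X_2$ norms involved, Proposition 5(b), Lemma 6, (19) and (20) give
$$
\|z_1-z_2\|_{\mathbb X_1}\lesssim(\varepsilon+\delta)\|z_1'-z_2'\|_{\mathbb X_1}.\tag{22}
$$
The map is therefore a contraction, and its fixed point $z_p$ solves (1). The condition at infinity holds because $z_p(t)\in W^{1,6}$.

Now let $z$ be any periodic solution with $\|z\|_Y\le\delta_0$. The averaged continuity equation gives $\mathbb Q\bar u=-\mathbb Q\,\overline{\sigma(b+u)}$. Hence $\|z\|_{\mathbb X_2}\lesssim\delta_0$, and (22) gives $z=z_p$ if $\delta_0$ is small. ∎

**Proof of Theorem 2.** Define
$$
\|\zeta\|_S=\sup_{t\ge0}\|\zeta\|_1+\Big(\sum_n\|\zeta\|_{X_1(I_n)}^2\Big)^{1/2}.
$$
Let $\mathcal C$ be the set of $z\in C([0,\infty);L^6)$ that belong to every $X(I_n)$ and satisfy
$$
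\|z-z_p\|_S\le C_1\eta,\qquad\sup_n\|z\|_{X_2(I_n)}\le C_2(\varepsilon+\eta).
$$
We choose $C_1$ large, then $C_2$ large, then $\varepsilon_0$ small. The set $\mathcal C$ contains $z_p$ and is complete in the $S$ metric. Its elements have $Y(I_n)$ norm at most $\delta:=C(C_1+C_2)(\varepsilon+\eta)$.

For $z'\in\mathcal C$, solve (7) with $w=b+u'$, $h=0$, $f=\mathcal N(z')$ and $z(0)=z_0$. To do so, apply Lemma 7 on successive intervals to $z-(0,\bar u_p)$. Its initial value lies in $\mathcal H$, and the additional source terms are admissible because $\nabla\bar u_p\in H^2$.

The difference $z-z_p$ lies in $L^\infty(I_n;L^2)$ and solves (7) with data of the form (21). Sum Proposition 5(a) over $n$, and use (19) and the bound $\sup_{I_n}\|\zeta\|_1\lesssim\|\zeta(nT)\|+\|\zeta\|_{X_1(I_n)}$. This gives
$$
\|z-z_p\|_S\le C\eta+C\delta\|z'-z_p\|_S\le C_1\eta .
$$
In particular, $\|z\|_{X_1(I_n)}\le C\varepsilon+C_1\eta$.

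Next apply Proposition 5(c) to $z$ itself. The values of $\mathcal L_2$ match at the times $nT$, because $\mathcal N(z')$ is weakly continuous in $L^2$. Iterating in $n$ and using (18), we obtain
$$
\sup_n\|z\|_{X_2(I_n)}\le C(\varepsilon+\eta+C_1\eta+\delta^2)\le C_2(\varepsilon+\eta).
$$
So $z\in\mathcal C$.

Two images have the same initial value. Hence (21), Proposition 5(a) and (19) give $\|z_1-z_2\|_S\lesssim\delta\|z_1'-z_2'\|_S$. The fixed point is the required global solution. The same difference estimate, applied on $I_0,I_1,\dots$ in turn, gives uniqueness.

Finally, convergence of the series in $\|z-z_p\|_S$ implies $\|\nabla(z-z_p)(t)\|\to0$. Thus $z-z_p\to0$ in $L^6$. Since $z-z_p$ is bounded in $L^2\cap W^{1,6}$, interpolation gives convergence in $L^q$ for $2<q\le\infty$. ∎

## 7. The far field

**Proof of Theorem 3.** We drop the index $p$. In $\Omega_t$,
$$
\partial_t\big(\varrho(V-U)\big)+\operatorname{div}\Pi=\varrho g,\qquad\Pi=(V-U)\otimes\varrho V-\mathbb S(V)+(p(\varrho)-p(1))I .\tag{23}
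$$
Averaging in $|x|>R$ gives, on $\mathbb R^3$,
$$
\operatorname{div}(\chi\bar\Pi)=\varphi_0:=\chi\,\overline{\varrho g}+\bar\Pi\nabla\chi .
$$
We have $\|\varphi_0\|_{L^1}\lesssim\varepsilon$ and $|x|\varphi_0\in L^1$.

Multiply (23) by $1-\chi$ and integrate over $\Omega_t$ and over one period. The boundary moves with velocity $V$, so the convective boundary term cancels by Reynolds' transport theorem. The result is $\int\varphi_0\,dx=\beta$. In particular, $|\beta|\lesssim\varepsilon$.

By (5) and the contraction principle, the equation
$$W_\beta=\mathsf E\beta-\mathcal O\operatorname{div}(W_\beta\otimes W_\beta)$$
has a unique small solution in $L^{3,\infty}$, of norm $O(|\beta|)$. By Section 2, this equation is equivalent to the system in the theorem. For $U=0$, the Landau solution solves that system and is $O(|\beta|/|x|)$ for small $\beta$ [10, 15]. It therefore equals $W_\beta$.

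Put $y=\chi\bar u$ and $W=\mathbb Py$. By (11) and $[z]<\infty$,
$$u(t)-W=\tilde u(t)+(1-\chi)\bar u+\mathbb Qy\in L^2 .$$
For $|x|>R$ we have $\varrho V=U+u+\sigma V$. Hence
$$
\chi\bar\Pi=y\otimes U+W\otimes W-\mathbb S(y)+\pi I+F,
$$
where $\pi$ is a scalar and
$$
F=\chi\,\overline{\tilde u\otimes\tilde u+\sigma u\otimes V}+\mathbb Qy\otimes y+W\otimes\mathbb Qy+F_c ,
$$
with $F_c\in L^2$ compactly supported. Each other term of $F$ has one factor in $L^2\cap L^6$ and one in $L^{3,\infty}$, and $V$ is bounded. By the dual form of (3), $F\in\dot H^{-1}\cap L^{3/2,\infty}$. The characterization of $\mathcal O$ now gives
$$W=\mathsf E*\varphi_0-\mathcal O\operatorname{div}(F+W\otimes W).$$

Therefore $e=W-W_\beta$ satisfies $e+\mathcal Ke=e_0$, where
$$
\mathcal Ke=\mathcal O\operatorname{div}(W\otimes e+e\otimes W_\beta),\qquad e_0=\mathsf E*\varphi_0-\mathsf E\beta-\mathcal O\operatorname{div}F .
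$$
Since $|\hat\varphi_0(\xi)-\beta|\le C_g\min(|\xi|,1)$, the function $|\xi|^{-2}(\hat\varphi_0-\beta)$ is in $L^2$. Together with (5) and (6), this shows that $e_0\in L^2\cap L^{3,\infty}$. By (3), (5) and (6), the operator $\mathcal K$ has norm $O(\varepsilon)$ on both $L^{3,\infty}$ and $L^2\cap L^{3,\infty}$. A Neumann series gives $e\in L^2$. Hence $V(t)-U-W_\beta\in L^2(\Omega_t)$.

It remains to show that $W_\beta\in L^2$ exactly when $\beta=0$. If $\beta=0$, then $W_\beta=0$. Conversely, let $W_\beta\in L^2$. Then $W_\beta\otimes W_\beta\in L^1$, and
$$(\mu|\xi|^2+iU\cdot\xi)\hat W_\beta=\mathbb P(\xi)\beta+O(|\xi|).$$
Since $|\xi|^{-1}$ is locally square integrable,
$$
\int_{|\xi|<1}\frac{|\mathbb P(\xi)\beta|^2}{\mu^2|\xi|^4+(U\cdot\xi)^2}\,d\xi<\infty .
$$
Choose coordinates $\xi=(\xi_1,\xi')$ with $U$ along the first axis. Restrict the integral to the set where $|\xi_1|<|\xi'|^2$ and $\xi'$ is small and lies in a narrow sector around a direction orthogonal to $\beta$. On this set the integrand is at least $c|\beta|^2|\xi'|^{-4}$. The integral is thus at least $c|\beta|^2\int_0^{c}dr/r$, which forces $\beta=0$. ∎
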